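\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\eps{\varepsilon}
\newcommand{\M}{\mathbf M}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Self-approximation through small values]
{Self-approximation of Dirichlet $L$-functions through small values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_1,\dots,d_m$ be nonzero real algebraic numbers. The
self-approximation theorem stated by Garunk\v{s}tis says that, for a set
of $\tau$ of positive lower density, the shifts $L(s+id_j\tau,\chi)$ are
close to one another on a given compact subset of the strip
$1/2<\sigma<1$. We give a short proof by showing that all these shifts can
be small at once. This follows from a single second moment, weighted by a
Riesz product. No universality, rearrangement or equidistribution theorem
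is used.
\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$, and let $p$ always denote a prime. The $L$-function of
a Dirichlet character $\chi$ modulo $q$ is the analytic continuation of
\[
L(s,\chi)=\prod_p\left(1-\frac{\chi(p)}{p^s}\right)^{-1}\qquad(\sigma>1).
\]
The Riemann zeta-function $\zeta(s)$ corresponds to $q=1$.

Given real numbers $d_1,\dots,d_m$, the problem of self-approximation asks
whether
\begin{multline}\label{self}
\liminf_{T\to\infty}\frac1T\meas\Bigl\{\tau\in[0,T]:\\
\max_{1\le j,k\le m}\max_{s\in\mathcal K}
|L(s+id_j\tau,\chi)-L(s+id_k\tau,\chi)|<\eps\Bigr\}>0
\end{multline}
for every compact set $\mathcal K$ in the strip $1/2<\sigma<1$ and every
$\eps>0$. For the pair $d_1=1$, $d_2=0$, Bagchi \cite{bag} showed this to
be equivalent to the Riemann hypothesis for $L(s,\chi)$. Nakamura
\cite{nak} proved \eqref{self} for algebraic $1=d_1,\dots,d_m$ linearly
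independent over $\mathbb Q$, and Pa\'nkowski \cite{pan09} proved it for
two parameters with irrational ratio.

Garunk\v{s}tis \cite[Theorem 1]{gar} stated \eqref{self} for nonzero
algebraic parameters, with no independence assumption. Nakamura and
Pa\'nkowski \cite{np} pointed out a gap in his argument. It brings the
quotient of two shifts close to $1$, but does not bound the shifts
themselves, and so does not control their difference. For $\zeta(s)$, two
parameters with rational ratio were treated partly in \cite{np} and fully
in \cite{pan16}. Recently Pa\'nkowski \cite{pan26} obtained \eqref{self}
for $\zeta(s)$ and all nonzero real $d_1,\dots,d_m$, as a corollary of a
joint universality theorem. He also reports work of Mishou on integer
parameters.

Our aim is a short proof of the statement of Garunk\v{s}tis.

\begin{Theorem}\label{th}
Suppose that the real numbers $d_1,\dots,d_m$ are algebraic and different
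from zero. Then \eqref{self} holds for every Dirichlet character $\chi$,
every compact set $\mathcal K$ in the strip $1/2<\sigma<1$, and every
$\eps>0$.
\end{Theorem}

We deduce it from a stronger assertion.

\begin{Theorem}\label{th2}
Under the same assumptions,
\[
\liminf_{T\to\infty}\frac1T\meas\Bigl\{\tau\in[0,T]:
\max_{1\le j\le m}\max_{s\in\mathcal K}|L(s+id_j\tau,\chi)|<\eps\Bigr\}>0.
\]
\end{Theorem}

Zero is a convenient common target because a bounded factor does not spoil
smallness. We therefore need not prescribe any of the phases
$p^{-id_j\tau}$. It is enough to bias them by a nonnegative weight, and the
weighted mean square of each shift is then estimated one Euler factor at a
time. The same weight serves whatever linear relations hold among the
$d_j$.

The closest earlier proof, that of \cite{pan26}, gives more, since it
allows arbitrary nonvanishing targets. It uses a variant of Pecherskii's
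rearrangement theorem in a product of Bergman spaces, lower bounds for
entire functions of exponential type, and the Kronecker--Weyl theorem on a
torus adapted to the relations among the $d_j$. None of these steps occurs
here. We quote four classical results: the prime number theorem for a fixed
progression, Runge's theorem, Baker's theorem, and Carlson's theorem
together with the mean square bound for $L(s,\chi)$. Baker's theorem, on
which \cite{nak} and \cite{gar} also rely, is not needed when the $d_j$ are
rational.

Several of the devices have earlier sources. The weight is a Riesz product
\cite{riesz}. Products of nonnegative kernels were used by Bohr and Jessen
\cite{bj} to prove Kronecker's theorem. Detecting extreme values by a
weighted mean is the principle of the resonance method \cite{sound}, which
Yang and Zhao \cite{yz} applied to joint extreme values of
$\zeta(\sigma+ijt)$, $j=1,\dots,m$. The orthogonality in \eqref{means}
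below also underlies \cite[Lemma 3.1]{pan26}. Lemma \ref{block} is a
constructive counterpart of the local polynomial approximation in Voronin's
proof of universality \cite[Chapter VII]{kv}. Sums over primes were built
directly from a complex approximation theorem, in another setting, by
Andersson \cite{and}.

Section \ref{seclem} contains four lemmas, and Section \ref{secproof}
derives the theorems from them.

\section{Lemmas}\label{seclem}

Fix a rectangle
\[
R=\{s:\alpha\le\sigma\le\beta,\ |t|\le H\},\qquad 1/2<\alpha<\beta<1,
\]
with $\mathcal K$ in its interior. Fix also $\gamma$ and $h$ with
\[
\beta<\gamma<1,\qquad 0<h<\min(1-\gamma,1/H).
\]
Implied constants may depend on these data and on $\chi$, $\mathcal K$,
$d_1,\dots,d_m$, but on nothing else.

The first two lemmas produce a sum over primes with large negative real
part throughout $R$.

\begin{Lemma}\label{block}
For every $u\ge0$ there is a sum $Q_u(s)=\sum b_pp^{-s}$ over the primes
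$p\equiv1\pmod q$ with $u\le\log p<u+h$, such that $-1\le b_p\le1$ and
\[
Q_u(s)=e^{(\gamma-s)u}+O(e^{-u})\qquad(s\in R).
\]
\end{Lemma}

\begin{proof}
For bounded $u$ take $Q_u=0$. For large $u$ put $k=\lfloor hu/2\rfloor$ and
$N=\lceil4^ke^{\gamma u}\rceil$, and consider the disjoint intervals
\[
I_j=\Bigl[u+\frac{2j-1}u,\ u+\frac{2j}u\Bigr)\subset[u,u+h)
\qquad(1\le j\le k).
\]
The prime number theorem in the form
\[
\pi(x;q,1)=\frac{\operatorname{li}x}{\varphi(q)}
+O\Bigl(\frac x{\log^3x}\Bigr)
\]
(see \cite[Chapter 20]{dav}) shows that each $I_j$ contains $\gg e^u/u^2$
points $\log p$ with $p\equiv1\pmod q$. Since $N\ll e^{(\gamma+h)u}$ and
$\gamma+h<1$, it contains at least $N$ of them.

Take any nodes $u_j\in I_j$. We have $|u-u_\nu|\le2\nu/u$ and
$|u_j-u_\nu|\ge|j-\nu|/u$. Hence the Lagrange coefficients
$\ell_j=\prod_{\nu\ne j}(u-u_\nu)/(u_j-u_\nu)$ satisfy
\[
|\ell_j|\le\frac{2^{k-1}k!/j}{(j-1)!\,(k-j)!}=2^{k-1}\binom kj\le4^k.
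\]
For $s\in R$, the $k$th derivative of $x\mapsto e^{-sx}$ has modulus at
most $|s|^k$ on $x\ge0$. Lagrange's remainder formula, applied to the real
and imaginary parts, gives
\[
\Bigl|e^{-su}-\sum_{j=1}^k\ell_je^{-su_j}\Bigr|
\le\frac{2|s|^k}{k!}\prod_{j=1}^k|u-u_j|
\le2\Bigl(\frac{2|s|}u\Bigr)^k\le e^{-2u}
\]
for large $u$, because $k\sim hu/2$.

Now form $N$ disjoint systems of nodes from the points $\log p$ found
above. Let $Q_u(s)$ be $e^{\gamma u}$ times the average of the $N$
corresponding sums $\sum_j\ell_je^{-su_j}$. Its coefficients are real and
have modulus at most $4^ke^{\gamma u}/N\le1$. It differs from
$e^{(\gamma-s)u}$ by at most $e^{(\gamma-2)u}\le e^{-u}$.
\end{proof}

\begin{Lemma}\label{neg}
For every $A>0$ there are numbers $c_p\in[-1,1]$, equal to zero except at
finitely many primes $p\equiv1\pmod q$, such that
\[
\sum_pc_pp^{-s}=-A+O(1)\qquad(s\in R),
\]
with an implied constant independent of $A$.
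\end{Lemma}

\begin{proof}
The map $z=e^{h(\gamma-s)}$ takes $R$ onto an annular sector $S$ lying in
$|z|>1$, $|\arg z|<1$. The union of $S$ and the disc $|z|\le1$ is compact
and has connected complement. By Runge's theorem \cite[Theorem 13.7]{rud},
every function holomorphic near such a set is a uniform limit of
polynomials on it. So there is a polynomial $P(z)=\sum_na_nz^n$ with
\[
|P(z)|\le1\quad(|z|\le1),\qquad|P(z)+A|\le1\quad(z\in S).
\]
Both sets are symmetric about the real axis. Replacing $P(z)$ by
$\frac12\bigl(P(z)+\overline{P(\bar z)}\bigr)$, we may assume that the
$a_n$ are real. Cauchy's inequality gives $|a_n|\le1$. By
Lemma~\ref{block},
\[
\sum_na_nQ_{nh}(s)=P\bigl(e^{h(\gamma-s)}\bigr)
+O\Bigl(\sum_{n\ge0}e^{-nh}\Bigr)=-A+O(1)\qquad(s\in R).
\]
No prime occurs in two of the $Q_{nh}$, so the left side has the required
form.
\end{proof}

Let $\mathcal F$ be the class of functions
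$f(x)=\sum_\lambda a_\lambda e^{i\lambda x}$ on $\mathbb R$, where
$\lambda$ runs over the real algebraic numbers and
$\sum|a_\lambda|<\infty$. It is closed under products and complex
conjugation. We write
\[
\M f=\lim_{T\to\infty}\frac1T\int_0^Tf(x)\,dx.
\]
For any absolutely convergent trigonometric series, termwise integration
shows that this mean exists and equals the constant term.

\begin{Lemma}\label{prod}
If $f_p\in\mathcal F$ for $p\le y$, then the function
$\tau\mapsto\prod_{p\le y}f_p(\tau\log p)$ has mean $\prod_{p\le y}\M f_p$.
\end{Lemma}

\begin{proof}
Multiplying out gives terms with frequencies $\sum_{p\le y}\lambda_p\log p$,
where the $\lambda_p$ are algebraic. The numbers $\log p$ are linearly
independent over $\mathbb Q$ by unique factorization. Baker's theorem
\cite[Theorem 2.1]{bak} says that logarithms of algebraic numbers which are
linearly independent over $\mathbb Q$ remain so over the field of algebraic
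numbers. Thus a frequency vanishes only if every $\lambda_p$ does.
\end{proof}

Finally, put $L_y(s,\chi)=\prod_{p\le y}(1-\chi(p)p^{-s})^{-1}$. The
following fact is standard.

\begin{Lemma}\label{tail}
For each $j$ and each $y\ge2$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\iint_R
|(L-L_y)(s+id_j\tau,\chi)|^2\,d\sigma\,dt\,d\tau
\ll\sum_{n>y}n^{-2\alpha}.
\]
\end{Lemma}

\begin{proof}
Carlson's theorem \cite[\S9.51]{titch} states the following. Suppose that a
Dirichlet series $f(s)=\sum a_nn^{-s}$ continues to a holomorphic function
of finite order in $\sigma\ge\sigma_0$, with bounded mean square on the
line $\sigma=\sigma_0$. Then
\[
\lim_{X\to\infty}\frac1{2X}\int_{-X}^X|f(\sigma+iv)|^2\,dv
=\sum_n|a_n|^2n^{-2\sigma},
\]
locally uniformly for $\sigma>\sigma_0$.

Take $1/2<\sigma_0<\alpha$ and $f(s)=(1-2^{1-s})(L-L_y)(s,\chi)$. The first
factor removes the possible pole at $s=1$. The other hypotheses hold
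because $L_y$ is bounded, while $L$ has finite order and bounded mean
square on $\sigma=\sigma_0$ (see \cite[Corollary 6.11]{steu}). Here
$|a_n|\le3$, and $a_n=0$ for $n\le y$. Moreover,
$|1-2^{1-s}|\ge2^{1-\beta}-1>0$ for $\sigma\le\beta$. The lemma follows on
substituting $v=t+d_j\tau$ and taking $X=|d_j|T+H$.
\end{proof}

\section{Proof of Theorems \ref{th} and \ref{th2}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{th}]
Apply Theorem \ref{th2} with $\eps/2$ in place of $\eps$, and use the
triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $A>0$, and take the $c_p$ from Lemma \ref{neg}. Let $D$ be the set of
distinct numbers among $|d_1|,\dots,|d_m|$. Define
\[
w_p(x)=1+\frac{c_p}m\sum_{d\in D}\cos(dx),\qquad
W(\tau)=\prod_pw_p(\tau\log p).
\]
We have $0\le w_p\le2$, and $w_p=1$ for all but finitely many $p$. So
$0\le W\le B$ for some $B=B(A)$. Since the elements of $D$ are positive and
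distinct,
\begin{equation}\label{means}
\M w_p=1,\qquad\M\bigl(w_p(x)e^{-id_jx}\bigr)=\frac{c_p}{2m}
\quad(1\le j\le m).
\end{equation}
In particular $\M W=1$, by Lemma \ref{prod}.

Fix $j$ and $s\in R$, and put
$E_p(x)=|1-\chi(p)p^{-s}e^{-id_jx}|^{-2}$. The geometric series shows that
$E_p\in\mathcal F$ and that
\[
E_p(x)=1+2\Re\bigl(\chi(p)p^{-s}e^{-id_jx}\bigr)+O(p^{-2\alpha}).
\]
As $\chi(p)=1$ whenever $c_p\ne0$, it follows from \eqref{means} that
\[
0\le\M(w_pE_p)=1+\frac{c_p}m\Re p^{-s}+O(p^{-2\alpha}).
\]
Let $y\ge2$ exceed all primes with $c_p\ne0$. By Lemma \ref{prod}, the
inequality $1+x\le e^x$, the convergence of $\sum p^{-2\alpha}$, and
Lemma \ref{neg},
\begin{equation}\label{key}
\begin{split}
\M\bigl(W(\tau)|L_y(s+id_j\tau,\chi)|^2\bigr)
&=\prod_{p\le y}\M(w_pE_p)\\
&\ll\exp\Bigl(\frac1m\Re\sum_pc_pp^{-s}\Bigr)\ll e^{-A/m}.
\end{split}
\end{equation}
The implied constants do not depend on $A$, $y$ or $s$.

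Now put
\[
G(\tau)=\max_{1\le j\le m}\max_{s\in\mathcal K}|L(s+id_j\tau,\chi)|^2,
\]
and let $r>0$ be the distance from $\mathcal K$ to the boundary of $R$. The
mean value property of the holomorphic function $L^2$ on discs of radius
$r$ gives
\[
G(\tau)\le\frac1{\pi r^2}\sum_{j=1}^m\iint_R|L(s+id_j\tau,\chi)|^2
\,d\sigma\,dt.
\]
Insert $|L|^2\le2|L_y|^2+2|L-L_y|^2$, multiply by $W(\tau)$, and average
over $\tau$. For the first term use \eqref{key}, which may be integrated
over $R$ by bounded convergence. For the second use $W\le B$ and
Lemma~\ref{tail}. We obtain
\[
\limsup_{T\to\infty}\frac1T\int_0^TW(\tau)G(\tau)\,d\tau
\ll e^{-A/m}+B\sum_{n>y}n^{-2\alpha}.
\]
Letting $y\to\infty$ removes the last term. We may therefore fix $A$ so
large that the left side is at most $\eps^2/2$.

The function $W(1-G/\eps^2)$ is at most $B$ everywhere, and is at most $0$
where $G\ge\eps^2$. Since $\M W=1$, we conclude that
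\begin{multline*}
\liminf_{T\to\infty}\frac1T\meas\{\tau\in[0,T]:G(\tau)<\eps^2\}\\
\ge\frac1B\liminf_{T\to\infty}\frac1T\int_0^T
W(\tau)\Bigl(1-\frac{G(\tau)}{\eps^2}\Bigr)d\tau\ge\frac1{2B}.
\end{multline*}
This is the required positive lower bound.
\end{proof}

{\bf Remark.} The proof allows a different character $\chi_j$ in each
shift: take for $q$ a common multiple of the moduli.

It also covers all nonzero real $d_j$ if Baker's theorem is replaced by the
following result, which Pa\'nkowski \cite[Theorem 2.2]{pan26} deduces from
a theorem of Emsalem. Let $\Gamma=\mathbb Zd_1+\dots+\mathbb Zd_m$. There
is a $y_0$ such that every finite relation $\sum_p\lambda_p\log p=0$ with
$\lambda_p\in\Gamma$ has $\lambda_p=0$ for all $p>y_0$. Lemma \ref{prod}
then holds for products over $y_0<p\le y$ of series with frequencies in
$\Gamma$. Put $c_p=0$ for $p\le y_0$, which changes the sum in
Lemma~\ref{neg} by $O(1)$. The Euler factors with $p\le y_0$ are bounded,
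so the final bound in \eqref{key} still holds, and the rest of the proof is
unchanged.

\begin{thebibliography}{99}

\bibitem{and}{\sc J. Andersson}, {\it Voronin universality on the abscissa
of absolute convergence}, arXiv:2008.04268 (2020).

\bibitem{bag}{\sc B. Bagchi}, {\it A joint universality theorem for
Dirichlet $L$-functions}, Math. Z., {\bf 181} (1982), 319--334.

\bibitem{bak}{\sc A. Baker}, {\it Transcendental number theory}, Cambridge
University Press, 1975.

\bibitem{bj}{\sc H. Bohr and B. Jessen}, {\it One more proof of Kronecker's
theorem}, J. London Math. Soc., {\bf 7} (1932), 274--275.

\bibitem{dav}{\sc H. Davenport}, {\it Multiplicative number theory},
3rd ed., Springer, 2000.

\bibitem{gar}{\sc R. Garunk\v{s}tis}, {\it Self-approximation of Dirichlet
$L$-functions}, J. Number Theory, {\bf 131} (2011), 1286--1295;
arXiv:1006.1507.

\bibitem{kv}{\sc A.A. Karatsuba and S.M. Voronin}, {\it The Riemann
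zeta-function}, de Gruyter, 1992.

\bibitem{nak}{\sc T. Nakamura}, {\it The joint universality and the
generalized strong recurrence for Dirichlet $L$-functions}, Acta Arith.,
{\bf 138} (2009), 357--362.

\bibitem{np}{\sc T. Nakamura and \L. Pa\'nkowski}, {\it Erratum to: The
generalized strong recurrence for non-zero rational parameters}, Arch.
Math., {\bf 99} (2012), 43--47; arXiv:1203.1393.

\bibitem{pan09}{\sc \L. Pa\'nkowski}, {\it Some remarks on the generalized
strong recurrence for $L$-functions}, in: New Directions in
Value-Distribution Theory of Zeta and $L$-Functions, Shaker Verlag, 2009,
305--315.

\bibitem{pan16}{\sc \L. Pa\'nkowski}, {\it Joint universality and
generalized strong recurrence for the Riemann zeta function with rational
parameter}, J. Number Theory, {\bf 163} (2016), 61--74.

\bibitem{pan26}{\sc \L. Pa\'nkowski}, {\it Joint universality of the
Riemann zeta-function with arbitrary real shift parameters},
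arXiv:2610.41600 (2026).

\bibitem{riesz}{\sc F. Riesz}, {\it \"Uber die Fourierkoeffizienten einer
stetigen Funktion von beschr\"ankter Schwankung}, Math. Z., {\bf 2} (1918),
312--315.

\bibitem{rud}{\sc W. Rudin}, {\it Real and complex analysis}, 3rd ed.,
McGraw-Hill, 1987.

\bibitem{sound}{\sc K. Soundararajan}, {\it Extreme values of zeta and
$L$-functions}, Math. Ann., {\bf 342} (2008), 467--486.

\bibitem{steu}{\sc J. Steuding}, {\it Value-distribution of $L$-functions},
Lecture Notes in Mathematics 1877, Springer, 2007.

\bibitem{titch}{\sc E.C. Titchmarsh}, {\it The theory of functions},
2nd ed., Oxford University Press, 1939.

\bibitem{yz}{\sc Q. Yang and S. Zhao}, {\it Joint extreme values of the
Riemann zeta function at harmonic points}, arXiv:2601.02623 (2026).

\end{thebibliography}
\end{document}
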